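\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{construction}[lemma]{Construction}

\begin{document}

\title[Nonnegative quaternary forms with many zeros]{Nodal cylinders and nonnegative quaternary forms with many real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegative form of degree $d$ in four variables with finitely many zeros in $\R\PP^3$ has at most $\frac13d^3$ of them. Adding a polynomial in a new variable to a nonnegative polynomial in two variables gives examples with about $\frac16d^3$ zeros, and this method cannot give more than $\frac{3}{16}d^3$.

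We construct nonnegative quaternary forms of degree $d$ with $\frac{7}{32}d^3-o(d^3)$ real zeros, all of them nondegenerate. The forms are small perturbations of a sum of two squares. Their zeros lie near the intersection of two cylinders over plane curves with many solitary nodes.
\end{abstract}

\maketitle

\section{Introduction}

A real zero of a nonnegative form is a singular point of the corresponding complex hypersurface. If there are only finitely many real zeros, their number is bounded in terms of the degree. This leads to the following questions, which go back to Choi, Lam and Reznick \cite{CLR}:
\begin{enumerate}
\item[(T)] What is the largest finite number $\delta(k)$ of zeros in $\R\PP^2$ of a nonnegative ternary form of degree $2k$?
\item[(Q)] What is the largest finite number $B(d)$ of zeros in $\R\PP^3$ of a nonnegative quaternary form of even degree $d$?
\end{enumerate}
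The corresponding question for isolated zeros in any number of variables was posed by Khavinson, Itenberg and Shapiro \cite[Problem 2]{Sha}, where the leading term for large degree is singled out as difficult.

For question (T), Petrovsky's inequality \cite{Pet} gives
\begin{equation}\label{eq-pet}
\delta(k)\le\tfrac32k(k-1)+1,
\end{equation}
see \cite[Section 1.1]{BDIM}. The asymptotic lower bound $\frac{10}{9}k^2$ of \cite{CLR} was raised to $\frac43k^2$ by Brugall\'e, Degtyarev, Itenberg and Mangolte \cite{BDIM}.

Much less is known about question (Q). One has $B(4)=10$ \cite{CLR,BHORS}. In general, a small sublevel set of the form consists of one contractible piece around each zero. The Petrovsky--Oleinik inequality \cite{PO}, applied to the boundary of this set, yields
\begin{equation}\label{eq-po}
B(d)\le\tfrac16\,(2d^3-6d^2+7d).
\end{equation}
The best asymptotic lower bound that we can extract from the literature is $\frac16d^3$. It is obtained from the curves of \cite{BDIM} by separating variables, in the manner of Chmutov \cite{Chm}. By \eqref{eq-pet}, no choice of plane curve brings this method beyond $\frac3{16}d^3$ (see Lemma \ref{lem-separated}). Brugall\'e and Labs \cite{BL} have constructed surfaces with about $\frac14d^3$ solitary points, but the defining polynomials change sign, so they give no bound for $B(d)$.

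We call a zero of a nonnegative function \emph{round} if the Hessian there, computed in an affine chart, is positive definite. Our main result is the following.

\begin{theorem}\label{thm-main}
For even $d\to\infty$ there are nonnegative quaternary forms of degree $d$ whose zeros in $\R\PP^3$ are all round and number at least $\frac{7}{32}d^3-o(d^3)$. Hence
$$\tfrac{7}{32}\,d^3-o(d^3)\ \le\ B(d)\ \le\ \tfrac13\,d^3 .$$
\end{theorem}

We do not determine the leading term of $B(d)$: the gap between $\frac7{32}$ and $\frac13$ remains open.

A quaternary form of degree $d$ has only about $\frac16d^3$ coefficients. The zeros in Theorem \ref{thm-main} therefore cannot be created independently of each other. Our approach is to use polynomials of degree $d=2k$ of the shape
\begin{equation}\label{eq-shape}
F(x,y,z)=f_1(x,y)^2+f_2(x,z)^2+\eps^2h(x),\qquad \deg f_1=\deg f_2=k,
\end{equation}
and to give different tasks to three parts of the $x$-axis. Over the first part, both plane curves $f_i=0$ have $k$ real branches and $h$ has about $k$ double roots, which accounts for about $k^3$ zeros. Over the second part, $h$ is negative, $f_1-\eps\sqrt{-h}$ is nonnegative with many zeros, and the curve $f_2=0$ still has $k$ real branches. Each zero in the $(x,y)$-plane then costs one condition and produces $k$ zeros of $F$. Over the third part, $f_1$ and $f_2$ exchange their roles.

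In this way we prove (see Theorem \ref{thm-transfer}) that a nonnegative ternary form of degree $k-2$ with $N$ zeros, all round, gives rise to a nonnegative quaternary form of degree $2k$ with exactly
\begin{equation}\label{eq-count}
k^2(k-2)+2kN
\end{equation}
zeros. To obtain the constant $\frac7{32}$ we need ternary forms which approach the bound \eqref{eq-pet}, and we include a construction of these.

Perturbing a sum of squares by a form of variable sign is the idea of Hilbert's examples \cite{Hil,Rez}; for perturbations of doubled surfaces see Bihan \cite{Bih}. We adjust critical values by means of Brusotti's theorem \cite{Bru}, as Brugall\'e and Labs do in \cite{BL}, and we start from the same rational plane curve as they do.

The paper is arranged as follows. Section \ref{sec-separated} treats polynomials with separated variables. Section \ref{sec-prelim} contains the version of Brusotti's theorem that we need. We construct the plane curves in Section \ref{sec-curves} and the polynomials \eqref{eq-shape} in Section \ref{sec-surfaces}. The asymptotic count is carried out in Section \ref{sec-asympt}.

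\section{Polynomials with separated variables: a special construction}\label{sec-separated}

We first record what the elementary method gives, and where it stops. If $g(x,y)\ge0$ has degree $2k$ and $N$ real zeros, then
$$g(x,y)+\prod_{j=1}^k(z-j)^2$$
is nonnegative with $kN$ zeros. For the curves of \cite{BDIM} this is asymptotically $\frac43k^3=\frac16d^3$.

\begin{lemma}\label{lem-separated}
Let $F=g(x,y)+h(z)$ be a nonnegative polynomial of degree $d=2k$ with finitely many zeros in $\R^3$. Then it has at most $\frac32k^2(k-1)+k\le\frac3{16}d^3$ of them.
\end{lemma}

\begin{proof}
We may assume that $F$ has a zero. Then $g$ and $h$ attain their minima, and after moving a constant from one to the other both minima are $0$. The zero set of $F$ is the product of the zero sets of $g$ and $h$, so both are finite. The polynomial $h$ has at most $k$ real zeros. The homogenization of $g$ in its own degree is nonnegative and has finitely many real zeros, so \eqref{eq-pet} applies to it.
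\end{proof}

\section{Preliminaries on solitary nodes}\label{sec-prelim}

All forms and polynomials are real. Once an affine chart is fixed, we identify a form with its dehomogenization. A \emph{solitary node} of a ternary form $g$ is a real point at which $g$ and its differential vanish and the Hessian of $g$ in an affine chart is definite. Near such a point $g$ has constant sign and no other zero.

The following classical fact underlies Brusotti's theorem. We recall the proof, since our curves may have further singularities or multiple components.

\begin{lemma}\label{lem-independent}
Let $p_1,\dots,p_N\in\R^2$ be distinct solitary nodes of a ternary form $g$ of degree $m$. Then the evaluation map at $p_1,\dots,p_N$, from forms of degree $m$ to $\R^N$, is surjective.
\end{lemma}

\begin{proof}
Let $C\subset\C\PP^2$ be the reduced curve underlying $\{g=0\}$, of degree $m_0\le m$. The $p_i$ are ordinary nodes of $C$. Let $\nu\colon\widetilde C\to C$ be the normalization, and let $\mathcal A\subset\cO_{\PP^2}$ be the adjoint ideal, i.e.\ the preimage of the conductor. By adjunction there is an exact sequence
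$$0\to\cO_{\PP^2}(m-m_0)\to\mathcal A(m)\to\nu_*\omega_{\widetilde C}\otimes\cO(m-m_0+3)\to0 .$$
The first cohomology of the left term vanishes. So does that of the right term, because $m-m_0+3>0$. Thus $H^1(\mathcal A(m))=0$, and the complex forms of degree $m$ surject onto $H^0(\cO_{\PP^2}/\mathcal A)$. At an ordinary node, $\mathcal A$ is the maximal ideal. Hence complex forms take arbitrary values at the $p_i$, and it remains to take real parts.
\end{proof}

\begin{lemma}\label{lem-adjust}
Let $g$ and $p_1,\dots,p_N$ be as in Lemma \ref{lem-independent}, and let $\sigma_i=\pm1$ be the sign of $g$ near $p_i$. Let $\varphi_\tau$ be a function defined near the points $p_i$, jointly smooth in the point and in a parameter $\tau$ near $0\in\R^n$, with $\varphi_0=0$. Then there are arbitrarily small disjoint open discs $U_i\ni p_i$ and forms $g_\tau$ of degree $m$, with $g_\tau\to g$ as $\tau\to0$, such that the following holds for all small $\tau$. The function $\sigma_i(g_\tau+\varphi_\tau)$ is nonnegative on $U_i$ and has exactly one zero there. This zero is round and tends to $p_i$ as $\tau\to0$.
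\end{lemma}

\begin{proof}
Choose the discs so that $\sigma_ig$ has positive definite Hessian on $\overline U_i$. The same is then true of $\sigma_i(g+e+\varphi_\tau)$, for all small $\tau$ and all small forms $e$ of degree $m$. By the implicit function theorem and strict convexity, $g+e+\varphi_\tau$ has a unique critical point in $U_i$, and this point depends smoothly on $(e,\tau)$. Let $c_i(e,\tau)$ be the critical value.

We have $c_i(0,0)=0$, and the derivative of $c_i$ with respect to $e$ at $(0,0)$ is evaluation at $p_i$. By Lemma \ref{lem-independent} and the implicit function theorem, the system $c_1=\dots=c_N=0$ has a smooth solution $e(\tau)$ with $e(0)=0$. Put $g_\tau=g+e(\tau)$. Then $\sigma_i(g_\tau+\varphi_\tau)$ is strictly convex on $U_i$ with critical value $0$.
\end{proof}

Note that $\varphi_\tau$ need not be a polynomial. Below it will be a square root or a rational function.

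\section{Plane curves with many solitary nodes}\label{sec-curves}

We begin one dimension lower, where the role of the square root is already visible.

\subsection{A rational curve}
The curve in the next proof is the rational Harnack curve of Kenyon and Okounkov \cite{KO}, see also \cite[Section 1.2]{BL}. We need to know in addition that a form of bounded degree separates most of its nodes from its real branch.

\begin{lemma}\label{lem-rational}
For each $0<\eta<\frac13$ there is an integer $r\ge1$ such that, for every $s\ge3$, there are ternary forms $f$ of degree $s$ and $q$ of degree $6r$ with the following properties:
\begin{enumerate}
\item The real zero set of $f$ consists of $\binom{s-1}{2}$ solitary nodes and a circle $O$ of nonsingular points.
\item Some real line meets $O$ in $s$ distinct points.
\item The form $q$ is positive on $O$, nonzero at all the nodes, and negative at no fewer than $\binom{s-1}2-3\eta s^2$ of them.
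\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $\C\PP^1\to\C\PP^2$ given by
$$u\mapsto(X:Y:Z)=(u^s:(1-u)^s:1).$$
Only $u=\infty$ is mapped to the line $Z=0$. The image of a point $u\in\C$ determines $|u|$ and $|1-u|$, hence the set $\{u,\bar u\}$. A nonreal $u$ has the same image as $\bar u$ if and only if this image is real. This happens exactly when the angles of the triangle with vertices $0,1,u$ are $a\pi/s$, $b\pi/s$, $c\pi/s$ for positive integers $a,b,c$ with $a+b+c=s$. There are $\binom{s-1}2$ such pairs $\{u,\bar u\}$.

Thus the map is birational onto a curve of degree $s$. By the genus formula, the $\binom{s-1}2$ points just found are ordinary nodes and there are no other singularities. The two branches at each node are complex conjugate, so the nodes are solitary. All other real points lie on the image $O$ of $\R\PP^1$.

For a real point $(X:Y:Z)$ put $\alpha=|X|^{1/s}$, $\beta=|Y|^{1/s}$, $\gamma=|Z|^{1/s}$. On $O$, one of these three numbers is the sum of the other two. At a node, they are proportional to the sides of the corresponding triangle. Call a node \emph{good} if $a,b,c\ge\eta s$. At most $3\eta s^2$ nodes are not good. By compactness there is $\theta<1$, depending only on $\eta$, such that in a triangle with all angles at least $\eta\pi$ each side is at most $\theta$ times the sum of the other two. Fix $r\ge1$ with $(r+1)\theta^r\le\frac12$, and set
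$$S(X,Y)=\sum_{j=0}^r\binom rj^{2s}X^{2j}Y^{2r-2j}=\sum_{j=0}^r\left(\binom rj\alpha^j\beta^{r-j}\right)^{2s}.$$
The binomial theorem gives
$$\left(\frac{(\alpha+\beta)^r}{r+1}\right)^{2s}\le S(X,Y)\le(\alpha+\beta)^{2rs}.$$
The curve avoids the three coordinate vertices, so the function
$$R=\frac{Z^{2r}}{S(X,Y)}+\frac{X^{2r}}{S(Y,Z)}+\frac{Y^{2r}}{S(Z,X)}$$
is defined at all its real points. By the two inequalities, $R\ge1$ on $O$, and $R\le3\cdot2^{-2s}<\frac14$ at each good node. Pick $\kappa\in(\frac14,1)$ which is not the value of $R$ at a node. Then
$$q=(R-\kappa)\,S(X,Y)\,S(Y,Z)\,S(Z,X)$$
is a form of degree $6r$ which satisfies (3).

To achieve (2), replace $u^s$ in the parametrization by $\prod_{j=1}^s(u-jt)$ with a small $t>0$. Each node is a transversal crossing of two conjugate branches, so it persists and remains solitary. By the genus formula no other singular points appear. Thus (1) still holds, and so does (3), by compactness of $O$. The line $X=0$ now meets $O$ in $s$ distinct points.
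\end{proof}

\subsection{Nonnegative ternary forms}

\begin{construction}\label{const-ternary}
Take $f$ and $q$ from Lemma \ref{lem-rational}, with $s>3r$. Let $P$ be a product of $s-3r$ generic linear forms whose lines are close to the line in (2). Each of these lines meets $O$ in $s$ distinct points and hence, by B\'ezout's theorem, meets the complex curve nowhere else. So $f=0$ and $P=0$ intersect transversally in $s(s-3r)$ points of $O$, and $P$ does not vanish at the nodes.

Let $p_1,\dots,p_M$ be the nodes at which $q<0$. We work in an affine chart containing them, and let $\sigma_i$ be the sign of $f$ near $p_i$. Near these points the function $\psi=\sqrt{-q}\,|P|$ is smooth and positive. Apply Lemma \ref{lem-adjust} to $f$, with $\varphi_\eps=-\eps\sigma_i\psi$ near $p_i$. We obtain discs $U_i$, on which $\psi>0$, and forms $f_\eps$. Put
$$g=f_\eps^2+\eps^2qP^2 .$$
\end{construction}

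\begin{proposition}\label{prop-ternary}
For small $\eps>0$, the form $g$ of Construction \ref{const-ternary} is nonnegative of degree $2s$. All its real zeros are round, and their number is at least
$$s(s-3r)+\binom{s-1}2-3\eta s^2 .$$
\end{proposition}

\begin{proof}
On $U_i$ we have
$$g=(\sigma_if_\eps-\eps\psi)(\sigma_if_\eps+\eps\psi).$$
The first factor is nonnegative with a single zero, which is round. The second is at least $2\eps\psi>0$. So $g$ is nonnegative on $U_i$, with one round zero.

The set $\{q\le0\}\setminus\bigcup U_i\subset\R\PP^2$ is compact and contains no zero of $f$. Since $g\to f^2$, the form $g$ is positive there for small $\eps$.

On $\{q>0\}$ both summands of $g$ are nonnegative, and $g$ vanishes exactly where $f_\eps=P=0$. For small $\eps$ these are $s(s-3r)$ transversal intersection points, and they are therefore round zeros. Altogether there are $s(s-3r)+M$ zeros.
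\end{proof}

\subsection{Strip polynomials}
For the three-dimensional construction we need a curve which has only solitary nodes over one interval of the $x$-axis, and as many real branches as possible elsewhere.

\begin{definition}\label{def-strip}
A \emph{strip polynomial of degree $k$ with $N$ zeros} is a polynomial $f(x,y)$ of degree $k$, in which $y^k$ has coefficient $1$, such that:
\begin{enumerate}
\item On the strip $|x|<1$, $f$ is nonnegative and has exactly $N$ zeros, all round.
\item For each real $x$ with $|x|>1$, the polynomial $f(x,\cdot)$ has $k$ simple real roots.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-strip}
Let $k\ge4$ be even, and let $g$ be a nonnegative ternary form of degree $k-2$ with exactly $N$ real zeros, all round. Then there is a strip polynomial of degree $k$ with $N$ zeros.
\end{proposition}

\begin{proof}
Choose homogeneous coordinates $(w:x:y)$ such that $g>0$ on the line $w=0$, and put $p=\prod_{j=1}^{k/2}(y-jx)$. Apply Lemma \ref{lem-adjust} to $g$ in the chart $w=1$, with
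$$\tau=(\eps,t),\qquad\varphi_\tau=\frac{\eps p^2}{1-t^2x^2}.$$
For small $\tau$, the form $g_\tau$ is positive on the compact set $\R\PP^2\setminus\bigcup U_i$. Consider the form of degree $k$
$$\tilde f=(w^2-t^2x^2)\,g_\tau+\eps p^2,\qquad \eps,t>0 .$$
Its coefficient of $y^k$ is $\eps$.

For small $t$ the region $\{w=1,\ |tx|<1\}$ contains the discs $U_i$. On them, $\tilde f=(1-t^2x^2)(g_\tau+\varphi_\tau)$. On the rest of the region, $\tilde f>0$. So $\tilde f$ is nonnegative on this region, with exactly $N$ zeros, all round.

Now fix a small $\eps$, and let $t$ be small compared with $\eps$. Suppose that $x=1$ and $|w|<t$. The points $(w:1:j)$, $j=1,\dots,k/2$, are close to the line $w=0$, so
$$\tilde f(w,1,j)=(w^2-t^2)\,g_\tau(w,1,j)<0 .$$
For $j=0,\dots,k/2$, the value $\tilde f(w,1,j+\frac12)$ tends to $\eps\,p(1,j+\frac12)^2>0$ as $t\to0$, uniformly in $|w|<t$. Hence $\tilde f(w,1,\cdot)$ changes sign $k$ times, and has $k$ simple real roots. By homogeneity, the same holds for $\tilde f(1,x,\cdot)$ whenever $|tx|>1$. Thus $f(x,y)=\eps^{-1}\tilde f(1,x/t,y)$ is as required.
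\end{proof}

\section{Quaternary forms from pairs of nodal cylinders}\label{sec-surfaces}

Throughout this section, $f$ is a strip polynomial of degree $k\ge4$ with $N$ zeros. We fix $0<c<1$ such that these $N$ zeros lie in $|x|<c$.

\begin{construction}\label{const-quaternary}
Put
$$f_1(x,y)=f(x+2,y),\qquad f_2(x,z)=f(x-2,z),$$
and consider the following disjoint compact subsets of the $x$-axis:
$$J_0=\{4,5,\dots,k+1\},\qquad J_1=[-2-c,-2+c],\qquad J_2=[2-c,2+c].$$
The polynomial
$$h(x)=\big((x+2)^2-c^2\big)\big((x-2)^2-c^2\big)\prod_{j\in J_0}(x-j)^2$$
is monic of degree $2k$. It is negative exactly in the interiors of $J_1$ and $J_2$. Outside $J_1\cup J_2$, its roots are the $k-2$ points of $J_0$, and they are double. The function $\psi=\sqrt{-h}$ is continuous on $J_1\cup J_2$, and smooth and positive in the interior.

For $i=1,2$, apply Lemma \ref{lem-adjust} to $f_i$ and its $N$ solitary nodes over $J_i$, with $\varphi_\eps=-\eps\psi(x)$ and with discs lying over the interior of $J_i$. We obtain polynomials $f_{1,\eps}(x,y)$ and $f_{2,\eps}(x,z)$ of degree $k$. Put
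$$F(x,y,z)=f_{1,\eps}(x,y)^2+f_{2,\eps}(x,z)^2+\eps^2h(x).$$
\end{construction}

\begin{lemma}\label{lem-zones}
For $i=1,2$ and small $\eps>0$ we have:
\begin{enumerate}
\item The function $f_{i,\eps}-\eps\psi$ is nonnegative on $J_i\times\R$. It has exactly $N$ zeros there. They are round and lie over the interior of $J_i$.
\item The function $f_{i,\eps}+\eps\psi$ is positive on $J_i\times\R$.
\item For each $x\in J_0\cup J_{3-i}$, the polynomial $f_{i,\eps}(x,\cdot)$ has $k$ simple real roots.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $i=1$; the other case is the same. On the discs, (1) is the conclusion of Lemma \ref{lem-adjust}. The coefficient of $y^k$ in $f_{1,\eps}$ is a constant close to $1$, and the other coefficients stay bounded. So there is $L>0$, independent of small $\eps$, such that $f_{1,\eps}-\eps\psi>0$ for $x\in J_1$ and $|y|\ge L$. On the compact set obtained from $J_1\times[-L,L]$ by removing the discs, $f_1$ is positive and $f_{1,\eps}-\eps\psi$ converges to $f_1$ uniformly. This proves (1).

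Next, $f_{1,\eps}+\eps\psi$ is the sum of the nonnegative functions $f_{1,\eps}-\eps\psi$ and $2\eps\psi$. The first vanishes only over the interior of $J_1$, and the second only over its endpoints. This proves (2).

Finally, $|x+2|>1$ on the compact set $J_0\cup J_2$, so (3) holds for $f_1$. Having $k$ simple real roots is an open condition on polynomials of degree $k$, so (3) persists for small $\eps$.
\end{proof}

\begin{proposition}\label{prop-quaternary}
For small $\eps>0$, the homogenization of the polynomial $F$ of Construction \ref{const-quaternary} is a nonnegative quaternary form of degree $2k$. It has exactly $k^2(k-2)+2kN$ zeros in $\R\PP^3$. All of them are round, and none lies at infinity.
\end{proposition}

\begin{proof}
We distinguish cases according to the value of $x$.

Suppose that $x\notin J_1\cup J_2$. Then all three summands of $F$ are nonnegative, and $F$ vanishes if and only if $x\in J_0$ and $f_{1,\eps}(x,y)=f_{2,\eps}(x,z)=0$. By Lemma \ref{lem-zones}(3) there are $(k-2)k^2$ such points. At each of them the quadratic part of $F$ is
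$$(df_{1,\eps})^2+(df_{2,\eps})^2+\tfrac12\eps^2h''(x)\,(dx)^2 .$$
Here $h''(x)>0$. The three differentials are linearly independent, since $\partial_yf_{1,\eps}\ne0$ and $\partial_zf_{2,\eps}\ne0$. So these zeros are round.

Suppose that $x\in J_1$. Then $h=-\psi^2$, and
$$F=(f_{1,\eps}-\eps\psi)(f_{1,\eps}+\eps\psi)+f_{2,\eps}^2 .$$
The first summand depends only on $(x,y)$. By Lemma \ref{lem-zones}(1) and (2), it is nonnegative on $J_1\times\R$ with exactly $N$ zeros, all round. So $F\ge0$. By Lemma \ref{lem-zones}(3), exactly $k$ zeros of $F$ lie over each of these $N$ points. At each of them, the quadratic part of $F$ is the sum of a positive definite form in $dx,dy$ and of $(df_{2,\eps})^2$, where $\partial_zf_{2,\eps}\neq0$. We obtain $kN$ round zeros.

In the same way, $F$ is nonnegative for $x\in J_2$, with $kN$ round zeros.

It remains to examine the plane at infinity. The part of $F$ of degree $2k$ is
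$$\bar f_1(x,y)^2+\bar f_2(x,z)^2+\eps^2x^{2k},$$
where $\bar f_i$ is the part of $f_{i,\eps}$ of degree $k$. If it vanishes at a real point, then $x=0$. The coefficients of $y^k$ in $\bar f_1$ and of $z^k$ in $\bar f_2$ are nonzero, so $y=z=0$ as well. Hence the form is positive on the plane at infinity.
\end{proof}

Propositions \ref{prop-strip} and \ref{prop-quaternary} together give the count \eqref{eq-count}:

\begin{theorem}\label{thm-transfer}
Let $k\ge4$ be even. Suppose that there is a nonnegative ternary form of degree $k-2$ with exactly $N$ real zeros, all round. Then there is a nonnegative quaternary form of degree $2k$ with exactly $k^2(k-2)+2kN$ real zeros, all round. \qed
\end{theorem}

\section{Asymptotics and lower bounds for the number of zeros}\label{sec-asympt}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $0<\eta<\frac13$, and let $r$ be as in Lemma \ref{lem-rational}. Suppose first that $d=4s+4$ with $s>3r$, and put $k=2s+2=d/2$. Proposition \ref{prop-ternary} provides a nonnegative ternary form of degree $2s=k-2$ with only round zeros, whose number is
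$$N\ge\left(\tfrac32-3\eta\right)s^2-O(s)=\left(\tfrac38-\tfrac34\eta\right)k^2-O(k).$$
The implied constants depend only on $\eta$. By Theorem \ref{thm-transfer}, there is a nonnegative quaternary form of degree $d$ with only round zeros, whose number is
$$k^2(k-2)+2kN\ \ge\ \left(\tfrac74-\tfrac32\eta\right)k^3-O(k^2)=\left(\tfrac7{32}-\tfrac3{16}\eta\right)d^3-O(d^2).$$

If $d\equiv2\bmod4$, multiply the form of degree $d-2$ by a positive definite quadratic form. This changes neither the zeros nor their roundness. Since $\eta$ is arbitrary, the lower bound follows. The upper bound follows from \eqref{eq-po}.
\end{proof}

Following \cite{Sha}, let $\sharp(2k,l)$ be the maximal number of isolated real zeros of a nonnegative polynomial of degree $2k$ in $l$ variables.

\begin{corollary}
For fixed odd $l\ge3$ and $k\to\infty$,
$$\sharp(2k,l)\ \ge\ \frac74\left(\frac32\right)^{(l-3)/2}k^l-o(k^l).$$
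\end{corollary}

\begin{proof}
Take the form of Theorem \ref{thm-main} with $d=2k$, and $(l-3)/2$ copies of the form of Proposition \ref{prop-ternary} with $s=k$. Dehomogenize each of them in a chart containing all its zeros, and add the resulting polynomials, written in disjoint sets of variables. The zero set of the sum is the product of the zero sets. Finally let $\eta\to0$.
\end{proof}

\begin{remark}
By \eqref{eq-pet}, the number $N$ in Theorem \ref{thm-transfer} is at most $\frac38k^2$. So $\frac7{32}$ is the largest constant which that theorem can produce, whatever plane curves are used.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bih} F.~Bihan, \emph{Asymptotic behaviour of Betti numbers of real algebraic surfaces}, Comment. Math. Helv. 78 (2003), 227--244.

\bibitem{BHORS} G.~Blekherman, J.~Hauenstein, J.~C.~Ottem, K.~Ranestad and B.~Sturmfels, \emph{Algebraic boundaries of Hilbert's SOS cones}, Compos. Math. 148 (2012), 1717--1735.

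\bibitem{BDIM} E.~Brugall\'e, A.~Degtyarev, I.~Itenberg and F.~Mangolte, \emph{Real algebraic curves with large finite number of real points}, Eur. J. Math. 5 (2019), 686--711; arXiv:1807.03992.

\bibitem{BL} E.~Brugall\'e and O.~Labs, \emph{Surfaces with many solitary points}, arXiv:0801.4283.

\bibitem{Bru} L.~Brusotti, \emph{Sulla ``piccola variazione'' di una curva piana algebrica reale}, Rend. Accad. Lincei (5) 30 (1921), 375--379.

\bibitem{Chm} S.~V.~Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. 1 (1992), 191--196.

\bibitem{CLR} M.-D.~Choi, T.-Y.~Lam and B.~Reznick, \emph{Real zeros of positive semidefinite forms.~I}, Math. Z. 171 (1980), 1--26.

\bibitem{Hil} D.~Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006), 499--524.

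\bibitem{Pet} I.~G.~Petrovsky, \emph{On the topology of real plane algebraic curves}, Ann. of Math. (2) 39 (1938), 189--209.

\bibitem{PO} I.~G.~Petrovsky and O.~A.~Oleinik, \emph{On the topology of real algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949), 389--402.

\bibitem{Rez} B.~Reznick, \emph{On Hilbert's construction of positive polynomials}, arXiv:0707.2156.

\bibitem{Sha} B.~Shapiro, \emph{Problems around polynomials: the good, the bad and the ugly\dots}, Arnold Math. J. 1 (2015), 91--99; arXiv:1503.05295.

\end{thebibliography}

\end{document}
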